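\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf 1}

\title{A short proof of the structure theorem\\ for additively nonsmoothing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bateman and Katz described the sets that have nearly as few additive octuples as their number of additive quadruples permits. We give a short proof of their theorem from the Cauchy--Schwarz inequality and the pigeonhole principle. It needs neither sideways comity nor the asymmetric Balog--Szemer\'edi--Gowers theorem, and it loses $O_\tau(1/\log(2/\sigma))$ in the exponents, where $\sigma$ is the smoothing parameter.
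\end{abstract}

\section{Introduction}

The subject of this paper is the structure theorem for additively nonsmoothing sets. Bateman and Katz discovered it in their work on cap sets \cite{BK1} and proved it for general abelian groups in \cite{BK2}. Throughout, we work with finite subsets of an abelian group $Z$.

\begin{definition}
The \emph{energy} $E_{2m}(A)$ is the number of solutions of $a_1+\dots+a_m=a_{m+1}+\dots+a_{2m}$ with all $a_i\in A$. For $x\in Z$ we put
\[
A_x=\{a\in A\colon a+x\in A\},\qquad r_A(x)=|A_x|.
\]
\end{definition}

The function $r_A$ is even, and grouping solutions by differences gives
\begin{equation}\label{energies}
E_4(A)=\sum_x r_A(x)^2=\sum_{a,b\in A}r_A(b-a),\qquad
E_8(A)=\sum_z\Big(\sum_{x-y=z}r_A(x)r_A(y)\Big)^2 .
\end{equation}
H\"older's inequality shows that $E_8(A)\ge E_4(A)^3/|A|^2$, and $A$ is called \emph{nonsmoothing} when this is close to an equality.

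The following is \cite[Theorem 1.3]{BK2}, with an explicit function $f$ and without the hypothesis $\Delta=-\Delta$. Constants implied by $\lesssim$ and $\sim$, and the meaning of ``$M$ is large'', may depend on $\tau,\sigma,\kappa$ and on the constants in the hypotheses, but on nothing else.

\begin{theorem}\label{main}
Let $\tau>0$ and $\sigma,\kappa\in(0,1)$, and put
\[
f=f_\tau(\sigma)=\frac{C_0(1+1/\tau)}{\log(2/\sigma)},
\]
where $C_0$ is a suitable absolute constant. Let $\Delta\subseteq Z$ have size $M$. Suppose that $E_4(\Delta')\sim M^{2+\tau}$ whenever $\Delta'\subseteq\Delta$ and $|\Delta'|\ge(1-\kappa)M$, and that $E_8(\Delta)\lesssim M^{4+3\tau+\sigma}$. Then there are $\alpha\ge0$, an integer $J\ge M^{\alpha-f}$, pairwise disjoint sets $B_1,\dots,B_J\subseteq\Delta$, and sets $H_j,X_j\subseteq Z$ such that, for $1\le j\le J$,
\begin{align*}
|H_j|&\lesssim M^{\tau+\alpha+f}, & |X_j|&\lesssim M^{1-\tau-2\alpha+f},\\
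|H_j-H_j|&\lesssim |H_j|^{1+f}, & |(X_j+H_j)\cap B_j|&\gtrsim M^{1-\alpha-f}.
\end{align*}
\end{theorem}

The proof in \cite{BK2} has two nested iterations. The inner one, which has its roots in work of Katz and Koester \cite{KK}, produces a property called comity. The outer one produces sideways comity, and each of its rounds adds a logarithm to the dependence on $\sigma$. The result is a pair of sets with nearly maximal mixed energy, to which the asymmetric Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.35]{TV} is applied. That theorem is proved by a further iteration, and it is also needed in \cite{BK1}. Bloom and Sisask \cite{BS} obtain such a pair of sets by means of what they call multiscale viscosity. Their result also covers energies relative to an additive framework, which we do not consider.

We keep the comity argument, in the form of a single choice of scale, and replace everything that comes after it. Comity yields two sets $C,Y$ such that many of the sums $c+y$ lie in $\Delta$. The new observation, Lemma \ref{structure}, is that these sets need no further improvement. Even if both have large doubling, the set $H$ can be found in a single fiber $C\cap(a-Y)$ of the addition map. This step uses no iteration and no octuples, and its losses are polynomial. We quote no outside results, and we credit borrowed arguments where they occur.

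\section{Examples}\label{examples}

The proof is organized around one notion.

\begin{definition}
A \emph{rectangle} for $A$ is a pair of nonempty sets $C\subseteq A$, $Y\subseteq Z$. Its \emph{area} is $|C||Y|$. Its \emph{density} is the proportion of pairs $(c,y)\in C\times Y$ with $c+y\in A$. Its \emph{fibers} are the nonempty sets $C\cap(a-Y)$ with $a\in A$.
\end{definition}

We will look for dense rectangles of area about $E_4(A)/|A|$. Two nonsmoothing subsets of a vector space over $\mathbb F_2$ show what to expect. They serve only as motivation.

Let $A$ be the union of $J$ independent subspaces $H_j$ of size $h\ge J$. Then $E_4(A)/|A|\sim h^2$, and each $(H_j,H_j)$ is a rectangle of this area and of density $1$. This is the case $\alpha=(1-\tau)/2$ of Theorem \ref{main}.

Next let $A=H+R_1+R_2$, where $H$ is a subspace, $R_1\cap R_2=\{0\}$, and the nonzero elements of $R_1\cup R_2$ are independent modulo $H$. Then $E_4(A)/|A|\sim|H|^2|R_1||R_2|$, and we are in the case $\alpha=0$. The rectangle $(H+R_1,H+R_2)$ has the right area and density $1$. Neither side has small doubling when $R_1$ and $R_2$ are large, but every fiber is a coset of $H$.

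\section{Reduction to one block}

As in \cite[Section 3]{BK2}, it is enough to find one block in a set none of whose elements lies in too many quadruples.

\begin{theorem}\label{block}
Let $\tau>0$, $\sigma\in(0,1)$ and $\epsilon=C_1/\log(2/\sigma)$, where $C_1$ is a suitable absolute constant. Let $M$ be large and $\lambda\sim M^{1+\tau}$. Suppose that $|A|\le M$, $E_4(A)\gtrsim M^{2+\tau}$, $E_8(A)\lesssim M^{4+3\tau+\sigma}$, and
\begin{equation}\label{degree}
\sum_{b\in A}r_A(b-a)\le\lambda\qquad\text{for every }a\in A.
\end{equation}
Then there are nonempty sets $H\subseteq A$ and $X\subseteq Z$ with
\[
|H-H|\le M^{\epsilon}|H|,\qquad
|X|\le\frac{M^{1+\tau+\epsilon}}{|H|^2},\qquad
|(X+H)\cap A|\ge\frac{M^{1+\tau-\epsilon}}{|H|}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{block}]
For bounded $M$, take $\alpha=0$, $J=1$, $H_1=\{0\}$, and let $X_1=B_1$ consist of one point of $\Delta$. So let $M$ be large, and put $\lambda=2E_4(\Delta)/(\kappa M)$. By \eqref{energies}, at most $\kappa M/2$ elements $a\in\Delta$ have $\sum_{b\in\Delta}r_\Delta(b-a)>\lambda$. Discard them. Every subset of what is left satisfies \eqref{degree}.

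As long as the remaining set $A$ has at least $(1-\kappa)M$ elements, apply Theorem \ref{block} to it and remove the block $B_j=(X_j+H_j)\cap A$. The blocks are disjoint and cover at least $\kappa M/2$ points. Since $|B_j|\le M$ and $H_j\subseteq\Delta$, we have $M^{\tau-\epsilon}\le|H_j|\le M$. Hence for some $\alpha\in\{0,\epsilon,2\epsilon,\dots\}$ the blocks with
\[
M^{\tau+\alpha-\epsilon}\le|H_j|<M^{\tau+\alpha}
\]
cover $\gtrsim M$ points. Keep only these. They satisfy
\[
|X_j|\le M^{1-\tau-2\alpha+3\epsilon},\qquad
M^{1-\alpha-\epsilon}\le|B_j|\le|X_j||H_j|\le M^{1-\alpha+3\epsilon},
\]
so there are at least $M^{\alpha-4\epsilon}$ of them. Finally, $|H_j-H_j|\le|H_j|^{1+2\epsilon/\tau}$. This is trivial if $\epsilon\ge\tau/2$, and otherwise it follows from $|H_j|\ge M^{\tau/2}$. So we may take $f=4\epsilon(1+1/\tau)$.
\end{proof}

Theorem \ref{block} rests on two lemmas. In Section \ref{rectanglesection} we use the bound on $E_8$ to find a dense rectangle $(C,Y)$ of area about $\lambda$. In Section \ref{structuresection} we find $H$ in one of its fibers. The idea there is that a typical representation $a=c+y$ puts $a$ into about $\lambda$ quadruples $(c+y,\,c'+y,\,c+y',\,c'+y')$, which is all that \eqref{degree} allows. Different representations of $a$ must therefore share many quadruples, and this makes the differences within the fiber approximate periods of a subset of $A$. Section \ref{parametersection} combines the two lemmas.

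\section{Rectangles}\label{rectanglesection}

Here we show that a nonsmoothing set has a large dense rectangle. The argument is a weighted form of the comity argument of \cite[Lemmas 5.3 and 8.1]{BK2}.

\begin{lemma}\label{rectangle}
Let $A$ be nonempty, with $E_8(A)\le L\,E_4(A)^3/|A|^2$ for some $L\ge1$. Let $k$ be a positive integer, and suppose that $Q\ge(8L)^{5^k}$ and $Q^k>|A|$. Then $A$ has a rectangle of area at least $Q^{-3}E_4(A)/|A|$ and density at least $Q^{-2}$.
\end{lemma}

\begin{proof}
Write $r=r_A$ and $E=E_4(A)$, and let
\[
\delta_i=\frac1E\sum_{x\colon r(x)\le|A|Q^{-i}}r(x)^2 .
\]
Since $\delta_0=1$ and $\delta_k=0$, there is $0\le i<k$ with $\delta_i\ge(8L)^{-5^i}$ and $\delta_{i+1}<(8L)^{-5^{i+1}}$. Put $\delta=\delta_i$, $t=|A|Q^{-i}$ and $s=t/Q^2$. Both $\delta_{i+1}$ and $1/Q$ are at most $(8L)^{-5^{i+1}}\le\delta^4/(8L)$. If $r(z)>t/Q$ then $s<r(z)/Q$, so
\begin{equation}\label{low}
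\sum_z\min(r(z),s)^2\le(\delta_{i+1}+Q^{-2})E\le\frac{\delta^4E}{4L}.
\end{equation}

Let $P=\{x\colon 0<r(x)\le t\}$, so that $\sum_{x\in P}r(x)^2=\delta E$. By Cauchy--Schwarz,
\begin{equation}\label{overlap}
\sum_{x,y\in P}r(x)r(y)|A_x\cap A_y|
=\sum_{a\in A}\Big(\sum_{x\in P}r(x)\one_{A_x}(a)\Big)^2\ge\frac{\delta^2E^2}{|A|}.
\end{equation}
Translation by $y$ maps $A_x\cap A_y$ into $A_{x-y}$, so $|A_x\cap A_y|\le r(x-y)$. By Cauchy--Schwarz, \eqref{energies} and \eqref{low}, the terms of \eqref{overlap} with $|A_x\cap A_y|\le s$ therefore contribute at most
\[
\sum_z\min(r(z),s)\sum_{x-y=z}r(x)r(y)
\le\Big(\frac{\delta^4E}{4L}\Big)^{1/2}E_8(A)^{1/2}\le\frac{\delta^2E^2}{2|A|}.
\]
Every term on the left of \eqref{overlap} is at most $t\,r(x)^2$. Setting $Y_x=\{y\in P\colon|A_x\cap A_y|>s\}$, we obtain
\[
t\sum_{x\in P}r(x)^2|Y_x|\ge\frac{\delta^2E^2}{2|A|},
\]
so $|Y_x|\ge\delta E/(2t|A|)$ for some $x\in P$.

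Take $C=A_x$ and $Y=Y_x$, and note that $s<|C|\le t$. For each $y\in Y$, more than $s$ elements $c\in C$ have $c+y\in A$, so the density is at least $s/t=Q^{-2}$. The area is at least $s|Y|\ge\delta E/(2Q^2|A|)\ge Q^{-3}E/|A|$.
\end{proof}

\section{Finding structure in a rectangle}\label{structuresection}

We now turn a rectangle into a block. In this section $p\lessapprox q$ means $p\le K^{O(1)}q$ with an absolute constant in the exponent, and $p\approx q$ means $p\lessapprox q\lessapprox p$.

\begin{lemma}\label{structure}
Let $A$ satisfy \eqref{degree} for some $\lambda>0$, and let $K\ge\log_2(4|A|)$. Suppose that $A$ has a rectangle $(C,Y)$ of area $n\ge\lambda/K$ and density at least $1/K$. Then there are nonempty sets $H\subseteq C$ and $X\subseteq Z$ with
\[
|H-H|\lessapprox|H|,\qquad |X|\lessapprox\frac{\lambda}{|H|^2},\qquad
|(X+H)\cap A|\gtrapprox\frac{\lambda}{|H|}.
\]
\end{lemma}

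The main point is Step 2 below. The last two steps are standard. Step 3 is the random selection argument of Gowers \cite{G}, and Step 4 is Ruzsa's covering argument (see \cite[Chapter 2]{TV}). Schoen and Shkredov \cite{SS} and Shkredov \cite{S} extract structure from very popular differences in a similar way.

\begin{proof}
\emph{Step 1: fixing the size of the fibers.}
Each fiber has at most $|A|$ elements, so the fiber sizes fall into at most $K$ dyadic ranges. Hence there is $\theta\ge1$ for which the sets
\[
B=\{b\in A\colon\theta\le|C\cap(b-Y)|<2\theta\},\qquad
G=\{(c,y)\in C\times Y\colon c+y\in B\}
\]
satisfy $|G|\ge n/K^2$. In particular, $\theta|B|\le n\lessapprox\theta|B|$.

\emph{Step 2: choosing a fiber.}
Regard $G$ as a bipartite graph, and put $\rho=1/(2K^4)$. By Cauchy--Schwarz, a pair $(c,c')\in C^2$ has on average at least $|G|^2/(|C|^2|Y|)\ge2\rho|Y|$ common neighbors. So at least $\rho|C|^2$ pairs have at least $\rho|Y|$ common neighbors. For such a pair, $r_A(c'-c)\ge\rho|Y|$, because $c+y\in A_{c'-c}$ for each common neighbor $y$. Thus there are at least $\rho^3n^2$ tuples $(c,c',y,y')$ with
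\[
\{c,c'\}\times\{y,y'\}\subseteq G,\qquad r_A(c'-c)\ge\rho|Y|.
\]
As $|B|\le n/\theta$, we can fix $a\in B$ such that at least $\rho^3\theta n$ of these tuples have $c+y=a$. Define
\[
F=C\cap(a-Y),\qquad U=\{u\in A-a\colon r_A(u)\ge\rho|Y|\},\qquad\Omega=U\times Y.
\]
Then $\theta\le|F|<2\theta$, and \eqref{degree} gives $|\Omega|\le\lambda/\rho$. For $\omega=(u,y')\in\Omega$, let
\[
F_\omega=\{c\in F\colon(c+u,y')\in G\}.
\]
Each of our tuples with $c+y=a$ gives an element $\omega=(c'-c,y')$ of $\Omega$ and an element $c$ of $F_\omega$, and these determine the tuple. Therefore
\[
\rho^3\theta n\le\sum_{\omega\in\Omega}|F_\omega|\le2\theta|\Omega|
\le\frac{2\theta\lambda}{\rho}\lessapprox\theta n .
\]
All the terms of this chain are thus comparable. Taking $\omega$ uniformly at random from $\Omega$, we have
\begin{equation}\label{sizes}
|\Omega|\approx\lambda\approx n\approx\theta|B|,\qquad
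\mathbb E|F_\omega|=\eta|F|\quad\text{with }\eta\gtrapprox1.
\end{equation}

Now fix $c_1,c_2\in F$. If both lie in $F_{(u,y')}$, then $b=c_2+u+y'$ and $b+c_1-c_2$ both lie in $B$. There are $r_B(c_1-c_2)$ possibilities for $b$. Each arises from fewer than $2\theta$ pairs $(u,y')$, since $c_2+u$ lies in the fiber $C\cap(b-Y)$. Hence
\begin{equation}\label{periods}
\mathbb P(c_1,c_2\in F_\omega)\le\frac{2\theta\,r_B(c_1-c_2)}{|\Omega|}
\lessapprox\frac{r_B(c_1-c_2)}{|B|}.
\end{equation}

\emph{Step 3: choosing $H$.}
Call a pair $(c_1,c_2)\in F^2$ \emph{good} if $\mathbb P(c_1,c_2\in F_\omega)\ge\eta^2/20$, and \emph{bad} otherwise. Let $D$ be the set of differences of good pairs. By \eqref{periods}, $r_B(d)\gtrapprox|B|$ for all $d\in D$. On the other hand, $\sum_d r_B(d)^2\le\lambda|B|$ by \eqref{energies} and \eqref{degree}. So $|D|\lessapprox\lambda/|B|\approx\theta$.

If $N_\omega$ is the number of bad pairs in $F_\omega^2$, then
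\[
\mathbb E\big(|F_\omega|^2-10N_\omega\big)\ge\eta^2|F|^2-\tfrac12\eta^2|F|^2=\tfrac12\eta^2|F|^2 .
\]
Hence some $S=F_\omega$ has $|S|\approx\theta$ and contains at most $|S|^2/10$ bad pairs. Let $H$ consist of the elements of $S$ with at most $|S|/3$ bad partners in $S$. Then $|H|\ge\frac7{10}|S|$, so $|H|\approx\theta$ and at least half of the pairs in $H^2$ are good.

For any $c_1,c_2\in H$, at least $|S|/3$ elements $c\in S$ form good pairs with both. These give distinct representations $c_1-c_2=(c_1-c)-(c_2-c)$ as a difference of two elements of $D$. Therefore
\[
|H-H|\le\frac{3|D|^2}{|S|}\lessapprox|H|.
\]

\emph{Step 4: choosing $X$.}
Let $g(z)=|(z+H)\cap B|$. Then $g\le|H|$ and $\sum_z g(z)=|H||B|$. Since at least half of the pairs in $H^2$ are good,
\[
\sum_z g(z)^2=\sum_{c_1,c_2\in H}r_B(c_1-c_2)=2\gamma|H|^2|B|\quad\text{with }\gamma\gtrapprox1.
\]
It follows that $T=\{z\colon g(z)\ge\gamma|H|\}$ has at least $\gamma|B|$ elements. Let $X$ be a maximal subset of $T$ for which the translates $x+H$, $x\in X$, are disjoint. By maximality $T\subseteq X+H-H$, so $|B|\lessapprox|X||H|$. By disjointness,
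\[
\gamma|X||H|\le|(X+H)\cap B|\le|B|.
\]
Thus $|X||H|\approx|(X+H)\cap B|\approx|B|$. Since $|B|\approx\lambda/|H|$ by \eqref{sizes}, the lemma follows.
\end{proof}

\section{Choosing the parameters}\label{parametersection}

\begin{proof}[Proof of Theorem \ref{block}]
Put
\[
k=\lceil\log_{10}(1/\sigma)\rceil,\qquad L=\tfrac18M^{2\sigma},\qquad
Q=M^{20/k},\qquad K=Q^4 .
\]
Since $k5^k\le10^k\le10/\sigma$, we have $(8L)^{5^k}\le Q$. The other hypotheses of Lemma \ref{rectangle} hold because $M$ is large and $E_4(A)^3/|A|^2\gtrsim M^{4+3\tau}$. We obtain a rectangle of area $\gtrsim\lambda/Q^3$ and density at least $Q^{-2}$.

For large $M$ this area is at least $\lambda/K$, and $K\ge\log_2(4|A|)$, so Lemma \ref{structure} applies. It gives the three required estimates, because $\lambda\sim M^{1+\tau}$ and the losses $K^{O(1)}=M^{O(1/k)}$ are at most $M^{\epsilon/2}$ when $C_1$ is large enough.
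\end{proof}

\end{document}
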